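\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ox}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\qn}{\mathrm{qn}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\MIC}{\mathbf{MIC}}
\newcommand{\pMIC}{p\text{-}\mathbf{MIC}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
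\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{parag}[subsubsection]{}
\numberwithin{equation}{section}

\title{The logarithmic Cartier transform modulo $p^n$:\\ non-nilpotent connections and the exact lifting hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fX\to\fS$ be a log smooth morphism of fs logarithmic $p$-adic formal schemes, flat and locally of finite type over the Witt vectors $W$ of a perfect field, and let $\fX'$ lift the Frobenius twist of its special fiber. Assuming that Frobenius lifts to a morphism $\fX\to\fX'$, Fersi proved that quasi-nilpotent indexed $p$-connections on $\fX'$ are equivalent, modulo $p^n$, to quasi-nilpotent connections on $\fX$. We remove the nilpotence condition: all quasi-coherent modules with integrable connection are described by $p$-connections over an explicit larger indexed algebra. We also find the exact lifting hypothesis. A lifting of Frobenius modulo $p^2$ gives the quasi-nilpotent equivalence for every $n$. Conversely, over $\fS=\Spf W$ and more general bases, any linear equivalence of the two stacks modulo $p^3$, monoidal or not, forces Frobenius to lift modulo $p^2$. The exponent $3$ is optimal. On a proper curve of genus at least two, the two stacks are equivalent modulo $p$ but not modulo $p^2$.
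\end{abstract}

\tableofcontents

\section{Introduction}
\begingroup
\renewcommand{\thesubsection}{\thesection}
\setcounter{subsubsection}{0}

\begin{parag}
In characteristic $p$, the Cartier transform of Ogus and Vologodsky \cite{OV} exchanges integrable connections on a smooth scheme and Higgs fields on its Frobenius twist. Its local form uses a lifting of Frobenius and applies to all quasi-nilpotent objects. Its global form does without this lifting, but requires divided powers on the objects. Modulo $p^n$, where Higgs fields become $p$-connections, the local form is due to Shiho \cite{Shiho} and the global form to Xu \cite{Xu}. For log smooth schemes one works with the indexed algebras of Lorenzon \cite{Lor}. The transform in characteristic $p$ was then constructed by Schepler \cite{Sch}, and Fersi \cite{Fersi} has lifted its local form modulo $p^n$.

Fersi's theorem assumes that the connections are quasi-nilpotent and that Frobenius lifts to the formal schemes. One would like to drop both assumptions. We show that the first can be dropped for quasi-coherent modules. We show that the second cannot be dropped, and we determine how much of it is needed.
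\end{parag}

\begin{parag}
Let $W$ be the ring of Witt vectors of a perfect field $k$ of characteristic $p$. Let $\fX\to\fS$ be a log smooth morphism of fs logarithmic $p$-adic formal schemes, flat and locally of finite type over $W$, with special fiber $X\to S$. Let $F_1:X\to X'$ be the exact relative Frobenius, $\pi:X'\to X$ the projection, and $\fX'$ a log smooth lifting of $X'$ with the same flatness and finiteness properties. Modulo $p^n$, we have Lorenzon's algebra $\A_n$ on $\fX_n$ and an indexed algebra $\B_n$ on $\fX'_n$ (\ref{defB}). We write $\MIC(\A_n)$ and $\pMIC(\B_n)$ for the categories of indexed modules with a compatible integrable connection, respectively $p$-connection. The main theorem of (\cite{Fersi} 6.3.5) states that a lifting $F:\fX\to\fX'$ of $F_1$ defines an equivalence between the quasi-nilpotent objects,
\begin{equation}\label{eqmain}
\Phi:\pMIC^{\qn}(\B_n)\isom\MIC^{\qn}(\A_n).
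\end{equation}
In sections 3 and 4 we obtain it under a weaker hypothesis, by a proof that does not use the result of \cite{Fersi}.
\end{parag}

\begin{theorem}[\ref{corqn}]\label{thmA}
A lifting $\fX_2\to\fX'_2$ of $F_1$ modulo $p^2$ defines an equivalence \eqref{eqmain} for every $n\ge1$. If it comes from a lifting $\fX\to\fX'$, this is Fersi's functor.
\end{theorem}

\begin{parag}
Section 5 treats arbitrary connections. Let $F$ be a local lifting and $\zeta=p^{-1}dF$. In characteristic $p$, the $p$-curvature of $\Phi(\E')$ is obtained from the Higgs field of $\E'$ through the endomorphism $\eta\mapsto\pi^*\zeta(\eta)-\eta$ of the cotangent bundle of $X'/S$. Its kernel $K$ is an \'etale group scheme over $X'$, in general not finite. We build $K$ into the indexed algebra. Put
$$
\cN_n=\bigl\{(m,\eta)\in\M^{\gp}_{\fX_n}\times\omega^1_{\fX'_n/\fS_n}\ :\ \dlog m=\zeta(\eta),\ \ p\,d\eta=0\bigr\},
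\qquad
\cC_n=\B_n\otimes_{\Z[\M^{\gp}_{\fX'_n}]}\Z[\cN_n],
$$
and give $\cC_n$ the $p$-connection $\theta[m,\eta]=[m,\eta]\otimes\eta$. We show that $\cN_n/\M^{\gp}_{\fX'_n}=K$ for every $n$, so that $\cC_n$ is a twisted group algebra of $K$ over $\B_n$. If $\E'$ is a $\cC_n$-module with $p$-connection, then $K$ acts on $\Phi(\E')$.
\end{parag}

\begin{theorem}[\ref{thmdescent}]\label{thmB}
Suppose given a lifting of $F_1$ modulo $p^2$, or modulo $8$ if $p=2$. For every $n\ge1$, the algebra $\cC_n$ is globally defined, and $\E'\mapsto\Phi(\E')^K$ is an equivalence
$$
\pMIC^{\qc}(\cC_n)\isom\MIC^{\qc}(\A_n)
$$
between the categories of quasi-coherent objects, with no nilpotence condition.
\end{theorem}

The right-hand side is equivalent to the category of all quasi-coherent $\Ox_{\fX_n}$-modules with an integrable logarithmic connection. We also prove that every coherent connection is \'etale locally in the image of $\Phi$ itself (\ref{corcoh}).

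\begin{parag}
Section 6 proves the converse of \ref{thmA}. We call \emph{Cartier transform modulo $p^n$} any equivalence between the two stacks in \eqref{eqmain} which has the same linearity properties as $\Phi$ (\ref{deftransform}). For trivial logarithmic structures, this means that it is $\Ox_{\fS}$-linear, and $\Ox_{X'}$-linear on objects killed by $p$. It need not respect tensor products, and it need not be locally isomorphic to Shiho's functor.
\end{parag}

\begin{theorem}[\ref{coriff}]\label{thmC}
Suppose that $\fS=\Spf W$ with the trivial logarithmic structure, or more generally that $\Ox_X\to\pi_*\Ox_{X'}$ has an $\Ox_X$-linear retraction. The following are equivalent:
\begin{enumerate}
\item $F_1$ lifts to an $\fS_2$-morphism $\fX_2\to\fX'_2$.
\item A Cartier transform modulo $p^n$ exists for every $n$.
\item A Cartier transform modulo $p^n$ exists for some $n\ge3$.
\end{enumerate}
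If $\omega^1_{X/S}$ has rank one, then $n\ge3$ may be replaced by $n\ge2$.
\end{theorem}

Some hypothesis on the base is necessary (\ref{rembase}), and \ref{thmobs} gives a statement valid over every base. Both bounds on $n$ are optimal:

\begin{theorem}[\ref{thmcurve} and \ref{thmgrass}]\label{thmD}
Suppose that $k$ is algebraically closed, that $\fS=\Spf W$ and that the logarithmic structures are trivial.
\begin{enumerate}
\item If $X$ is a proper curve of genus at least $2$, a Cartier transform modulo $p$ exists. For $n\ge2$, there is no $W$-linear equivalence between the two stacks in \eqref{eqmain}.
\item If $\fX$ and $\fX'$ are the Grassmannian $\mathrm{Gr}(2,4)$ and $p$ is large enough, a Cartier transform exists modulo $p^2$ but not modulo $p^3$.
\end{enumerate}
\end{theorem}

\begin{parag}
The closest earlier results are the following. For smooth schemes, Wang \cite{Wang} showed that a Frobenius lifting modulo $p^2$ suffices to identify prismatic crystals with quasi-nilpotent $p$-connections. Theorem \ref{thmA} is a logarithmic counterpart, and the gluing by Taylor series in its proof is classical (compare \cite{Shiho} \S2).

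For smooth schemes and $n=1$, Theorem \ref{thmB} amounts to the Azumaya property of differential operators \cite{BMR} combined with the \'etale splitting of (\cite{OV} \S2.2). The $p$-curvature formula without nilpotence is in (\cite{Ogus22} 5.3.1). We use logarithmic versions of these facts. What we add is the lifting of the descent datum to all $n$, through $\cN_n$. Sheared Witt vectors \cite{BMV} offer another approach to non-nilpotent connections, which we do not use.

Bhatt and Lurie conjectured (\cite{BL} 5.14), and Yu proved \cite{Yu}, that the Hodge--Tate gerbe of a smooth variety detects the obstruction to lifting Frobenius. A splitting of that gerbe gives a \emph{monoidal} equivalence modulo $p$. Theorem \ref{thmC} concerns equivalences without monoidal structure, for which the conclusion is false modulo $p$ and modulo $p^2$ by \ref{thmD}. Its proof makes the algebra of functions on the torsor of Frobenius liftings, introduced in \cite{OV}, act on the transform of one test object.
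\end{parag}
\endgroup

\section{Notations and conventions}
\begingroup
\renewcommand{\thesubsection}{\thesection}
\setcounter{subsubsection}{0}

\begin{parag}
We keep the data $\fX$, $\fX'$, $\fS$, $F_1$ and $\pi$ of the introduction. No morphism $\fX\to\fX'$ is given. An index $n$ denotes reduction modulo $p^n$. The morphism $F_1$ is exact, finite and a universal homeomorphism, and $\pi F_1$ and $F_1\pi$ are the absolute Frobenius morphisms. We identify all the \'etale sites, and ``locally'' means \'etale locally. We write $\omega^i_n=\omega^i_{\fX_n/\fS_n}$ and $\omega'^i_n=\omega^i_{\fX'_n/\fS_n}$. We denote by $\T'$ the dual of $\omega'^1_1$ and by $d$ its rank. Units are viewed as sections of the logarithmic structures.
\end{parag}

\begin{parag}\label{liftings}
A \emph{local lifting} is an $\fS$-morphism $F:\fX\to\fX'$ lifting $F_1$, defined over some \'etale $X$-scheme. By log smoothness, every lifting modulo $p^r$ extends locally to a local lifting. The liftings modulo $p^2$ form a torsor under $F_1^*\T'$ (\cite{Kato} 3.9). We denote its class by
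$$o\in H^1(X,F_1^*\T').$$
\end{parag}

\begin{parag}
Indexed objects are indexed by $\mu=\overline{\M}{}_X^{\gp}$, as in (\cite{Fersi} 4.1). Thus an indexed module $\E$ is a compatible family of fibers $\E_s$, one for each local section $s$ of $\mu$. It is \emph{quasi-coherent} if all its fibers are. Local sections are always homogeneous. We allow noncommutative indexed rings, write $\otimes$ for the indexed tensor product, and write $\sHom$ for the indexed sheaf of homogeneous maps of all degrees. Morphisms have degree zero unless we say otherwise. The stalk at a geometric point $x$ is the graded group $\E_x=\bigoplus_{s\in\mu_x}\E_{s,x}$. Stalks detect exactness and commute with tensor products.
\end{parag}

\begin{parag}\label{coords}
Locally, $X\to S$ has an fs chart $P\to Q$ such that $P^{\gp}\to Q^{\gp}$ is injective, $Q^{\gp}/P^{\gp}$ has no $p$-torsion, and $X$ is strict and \'etale over $S\otimes_{\Z[P]}\Z[Q]$ (\cite{Ogus18} IV 3.3.1). Put $Q'=(Q\oplus_{P,p}P)^{\mathrm{sat}}$. The map $Q'\to Q$, $(q,t)\mapsto pq+t$, is a chart of $F_1$. Since relative Frobenius commutes with strict \'etale base change,
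\begin{equation}\label{eqchart}
\Ox_X=\Ox_{X'}\otimes_{\Z[Q']}\Z[Q].
\end{equation}
The map $Q'^{\gp}\to Q^{\gp}$ has the same kernel and cokernel as multiplication by $p$ on $Q^{\gp}/P^{\gp}$. It is therefore injective, with cokernel isomorphic to $\mathbb F_p^d$.

Choose $m_1,\dots,m_d\in Q^{\gp}$ lifting a basis of this cokernel. Lift them to sections $m_i$ of $\M_{\fX}^{\gp}$, and lift $\pi^\flat m_i$ to sections $m'_i$ of $\M^{\gp}_{\fX'}$. We call these \emph{coordinates}. The forms $\dlog m_i$ and $\dlog m'_i$ are bases of the modules of differentials, with dual bases $\partial_i$ and $\partial'_i$.
\end{parag}
\endgroup

\section{Indexed algebras and the Shiho functor}

\subsection{The algebras $\A_n$ and $\B_n$}

\begin{parag}\label{defB}
The fiber of Lorenzon's algebra $\A_n$ at the class $\overline m$ of $m\in\M^{\gp}_{\fX_n}$ is free of rank one over $\Ox_{\fX_n}$, with basis $e_m$. We have $e_me_l=e_{m+l}$, and $e_u=u$ for a unit $u$. The canonical connection is $de_m=e_m\otimes\dlog m$. For $m\in\M_{\fX_n}$, the horizontal section $z_{\overline m}=\alpha(m)e_{-m}$ depends only on $\overline m$. The map $(m,s)\mapsto e_mz_s$ gives a presentation
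$$
\A_n=\Ox_{\fX_n}\otimes_{\Z[\M_{\fX_n}]}\Z[\M^{\gp}_{\fX_n}\oplus\overline\M_X],
$$
because the pairs $(m,s)$ of a given degree $\overline m-s$ form locally a free $\M_{\fX_n}$-set of rank one.

For $m'\in\M^{\gp}_{\fX'_n}$, let $\deg m'\in\mu$ be the image of its class under $F_1$. Define
$$
\B_n=\Ox_{\fX'_n}\otimes_{\Z[\M_{\fX'_n}]}\Z[\M^{\gp}_{\fX'_n}\oplus\overline\M_X],
$$
where $\M_{\fX'_n}$ maps by $m'\mapsto(m',\deg m')$. We write $e'_{m'}z_s$ for the image of $(m',s)$, which has degree $\deg m'-s$. The relations are $e'_{m'}z_{\deg m'}=\alpha(m')$ for $m'\in\M_{\fX'_n}$. This is the presentation found in (\cite{Fersi} 4.4.8). We take it as a definition because it involves no lifting of Frobenius. We have $\B_n/p=\B_1$. Since $F_1$ is exact, the fiber of $\B_n$ at $0$ is $\Ox_{\fX'_n}$.

The formulas $de'_{m'}=e'_{m'}\otimes\dlog m'$ and $dz_s=0$ respect the relations, and extend $d$ to an integrable derivation $\B_n\to\B_n\otimes\omega'^1_n$. We call \emph{constants} the sections of $\Ox_{\fS_n}$, the $e'_{m'}$ with $m'$ coming from $\M^{\gp}_{\fS_n}$, and the $z_s$. They are killed by $d$.

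A local lifting $F$ defines a morphism of indexed algebras
$$
\iota_F:\B_n\to\A_n,\qquad f\,e'_{m'}z_s\mapsto F^\sharp(f)\,e_{F^\flat m'}z_s .
$$
On constants, and also modulo $p$, it does not depend on $F$, and we then write $\iota$.
\end{parag}

The next lemma is due to Lorenzon for $n=1$ and to Fersi in general (\cite{Fersi} 4.4.7 and 4.4.8). We include a short proof.

\begin{lemma}\label{lemfree}
In coordinates, $\A_n$ is a free $\B_n$-module via $\iota_F$, with basis $e^I=\prod_ie_{m_i}^{I_i}$, $I\in\{0,\dots,p-1\}^d$.
\end{lemma}

\begin{proof}
A map to a flat $\Z/p^n$-module is bijective if it is so modulo $p$. Hence we may assume $n=1$. Let $x$ be a geometric point and $N=\overline\M_{X,x}$. For $m'\in Q'$ with $\alpha(m')$ invertible, the relation attached to $m'$ reads $e'_{m'}=\alpha(m')$. Since $Q'$ is a chart, it follows that $\B_{1,x}=\Ox_{X',x}\otimes_{\Z[Q']}\Z[Q'^{\gp}\oplus N]$. Likewise $\A_{1,x}=\Ox_{X,x}\otimes_{\Z[Q]}\Z[Q^{\gp}\oplus N]$. By \eqref{eqchart},
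$$
\A_{1,x}=\Ox_{X',x}\otimes_{\Z[Q']}\Z[Q^{\gp}\oplus N]=\B_{1,x}\otimes_{\Z[Q'^{\gp}]}\Z[Q^{\gp}].
$$
The elements $\sum I_im_i$ represent the cosets of $Q'^{\gp}$ in $Q^{\gp}$.
\end{proof}

In particular, $\iota_F$ identifies $\B_n$ with Fersi's algebra $\B_{F_n}$, and $\B_n$ is quasi-coherent and flat over $\Z/p^n$. Modulo $p$, the derivation $\partial_i$ acts on $\B_1e^I$ as multiplication by $I_i$. So $\partial_i^p=\partial_i$ on $\A_1$, and $\B_1$ is the kernel of $d$ on $\A_1$.

\begin{lemma}\label{lemder}
Let $\E$ be an indexed $\B_1$-module and $v:\B_n\to\E$ a derivation of degree zero which kills the constants. There is a unique $\Ox_{X'}$-linear map $\omega'^1_1\to\E_0$ whose $\B_1$-linear extension sends $db$ to $v(b)$ for all $b$.
\end{lemma}

\begin{proof}
Put $v^\flat(m')=e'_{-m'}v(e'_{m'})$. The relation $\alpha(m')=e'_{m'}z_{\deg m'}$ gives $v(\alpha(m'))=\alpha(m')v^\flat(m')$. So $(v|_{\Ox_{\fX'_n}},v^\flat)$ is a logarithmic derivation over $\fS_n$. The associated linear map has the required property on the generators of $\B_n$.
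\end{proof}

\subsection{Changing the lifting of Frobenius}

\begin{parag}\label{defPhi}
An object of $\MIC(\A_n)$ is an indexed $\A_n$-module with an integrable connection satisfying $\nabla(ax)=a\nabla(x)+x\otimes da$. An object of $\pMIC(\B_n)$ is an indexed $\B_n$-module with an integrable $p$-connection satisfying $\theta(bx)=b\theta(x)+px\otimes db$. We use the same symbols for the corresponding stacks on the \'etale site. As the $e_m$ are units, $\E\mapsto\E_0$ identifies $\MIC(\A_n)$ with the category of $\Ox_{\fX_n}$-modules with integrable connection.

In coordinates, $\nabla$ and $\theta$ have commuting components $\nabla_i$ and $\theta_i$. Put $\psi_i=\nabla_i^p-\nabla_i$. An object is \emph{quasi-nilpotent} if the $\psi_i$, respectively the $\theta_i$, act locally nilpotently. This agrees with (\cite{Fersi} 3.2.2), since $p$ is nilpotent and $\prod_{j=0}^{p-1}(T-j)\equiv T^p-T$ modulo $p$.

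Let $F$ be a local lifting and $\zeta=\zeta_F=p^{-1}dF:\omega'^1_n\to\omega^1_n$. In coordinates, $F^\flat m'_j-pm_j$ is a unit $1+pb_j$, so that
\begin{equation}\label{eqzeta}
\zeta(\dlog m'_j)=\dlog m_j+\frac{db_j}{1+pb_j}=:\sum_i\zeta_{ij}\dlog m_i .
\end{equation}
The indexed Shiho functor (\cite{Fersi} 6.1) is
$$
\Phi_F(\E')=\A_n\otimes_{\iota_F,\B_n}\E',\qquad
\nabla_i(a\otimes x)=\partial_i(a)\otimes x+\sum_j\zeta_{ij}a\otimes\theta_j(x).
$$
The formula is well defined because $\partial_i\iota_F(b)=p\sum_j\zeta_{ij}\iota_F(\partial'_jb)$. The connection is integrable because the forms \eqref{eqzeta} are closed. The functor is monoidal. By \ref{lemfree}, it is exact and faithful, and $\E'$ is quasi-coherent if and only if $\Phi_F(\E')$ is.
\end{parag}

\begin{proposition}\label{proptaylor}
Let $F$ and $G$ be local liftings which agree modulo $p^2$, and let $\E'$ be an object of $\pMIC(\B_n)$. If $p=2$, assume that $\E'$ is quasi-nilpotent or that $F$ and $G$ agree modulo $8$. There is a canonical isomorphism
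$$\epsilon_{F,G}:\Phi_G(\E')\isom\Phi_F(\E').$$
It is natural for morphisms of all degrees, it is monoidal, and $\epsilon_{F,G}\epsilon_{G,H}=\epsilon_{F,H}$.
\end{proposition}

\begin{proof}
Choose coordinates. The unit $G^\flat m'_j-F^\flat m'_j$ lies in $1+p^2\Ox_{\fX}$, so it equals $\exp(p\lambda_j)$ for a unique $\lambda_j\in p\Ox_{\fX}$. Put $\lambda^{[I]}=\lambda^I/I!\in\Ox_{\fX}$ and
\begin{equation}\label{eqeps}
\epsilon_{F,G}(a\otimes x)=\sum_{I\in\mathbb N^d}a\lambda^{[I]}\otimes\theta^I(x).
\end{equation}
The sum is locally finite: either $\E'$ is quasi-nilpotent, or $\lambda^{[I]}$ tends to zero.

We first prove the Taylor formula
\begin{equation}\label{eqtaylor}
\iota_G(b)=\sum_Ip^{|I|}\lambda^{[I]}\iota_F(\partial'^Ib)\qquad(b\in\B_n).
\end{equation}
Both sides are ring homomorphisms. They agree on the constants, on the $e'_{m'_j}$, and modulo $p$. If they agree modulo $p^r$, their difference is a derivation with values in $p^r\A_n/p^{r+1}\A_n$, which vanishes by \ref{lemder}. This proves \eqref{eqtaylor}.

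By \eqref{eqtaylor} and the Leibniz rule, \eqref{eqeps} is well defined. It is horizontal because $\zeta_G(\dlog m'_j)=\zeta_F(\dlog m'_j)+d\lambda_j$. It is clearly natural, and it is monoidal by the Leibniz rule. The $\lambda_j$ are additive in a chain of liftings, which gives the cocycle relation and hence invertibility.

It remains to compare with the map $\tilde\epsilon$ defined by other coordinates. The new operators satisfy $\tilde\theta^J=\sum_{|I|\le|J|}p^{|J|-|I|}g_{J,I}\theta^I$, with universal coefficients $g_{J,I}\in\Ox_{\fX'}$. Therefore $\tilde\epsilon(1\otimes x)=\sum_Ia_I\otimes\theta^I(x)$, with $a_I\in\Ox_{\fX}$ independent of $n$ and $\E'$. Take $\E'=\B_n$ and $x=\prod_j(e'_{m'_j})^{N_j}$ with $N\in\Z^d$. By \eqref{eqtaylor}, both maps send $1\otimes x$ to $\iota_G(x)$. Letting $n$ vary, we get $\sum_I(a_I-\lambda^{[I]})(pN)^I=0$ in $\Ox_{\fX}$ for all $N$. A power series over a $p$-torsion free, $p$-adically complete ring which vanishes on $p\Z^d$ is zero: replacing $N$ by $p^rN$ and letting $r$ grow shows that its lowest homogeneous part vanishes on $\Z^d$. So $a_I=\lambda^{[I]}$.
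\end{proof}

\begin{parag}\label{globalPhi}
Given a lifting of $F_1$ modulo $p^2$, the functors $\Phi_F$ attached to its local extensions glue to a monoidal functor
$$\Phi:\pMIC^{\qn}(\B_n)\to\MIC(\A_n).$$
If $p$ is odd, or if $p=2$ and the lifting is given modulo $8$, then $\Phi$ is defined on all of $\pMIC(\B_n)$.
\end{parag}

\section{Indexed differential operators}

\subsection{In characteristic $p$}

\begin{parag}
The objects of $\MIC(\A_n)$ and $\pMIC(\B_n)$ are the left modules over the indexed rings $\D_n$ and $\D'_n$ of differential operators and $p$-differential operators. In coordinates,
$$
\D_n=\bigoplus_{I\in\mathbb N^d}\A_n\nabla^I,\quad[\nabla_i,a]=\partial_i(a),\qquad
\D'_n=\bigoplus_{I\in\mathbb N^d}\B_n\theta^I,\quad[\theta_i,b]=p\,\partial'_i(b).
$$
Both are flat over $\Z/p^n$, and $\D'_1$ is commutative. The subrings
$$\cZ=\Ox_{X'}[\psi_1,\dots,\psi_d]\subset\D_1,\qquad\cZ'=\Ox_{X'}[\theta_1,\dots,\theta_d]\subset\D'_1$$
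are central. They are two copies of $\Sym\T'$, the first one embedded by the $p$-curvature.

Up to and including \ref{thmsupport}, we work locally and fix coordinates and a lifting $F$. Put $\cP_n=\Phi_F(\D'_n)$. It is a $(\D_n,\D'_n)$-bimodule, free on the right with basis $e^I$, and $\Phi_F=\cP_n\otimes_{\D'_n}-$.

Let $h$ be the endomorphism $\eta\mapsto\pi^*\zeta(\eta)-\eta$ of the cotangent bundle of $X'/S$. We regard it as the morphism of $\Ox_{X'}$-algebras
\begin{equation}\label{eqh}
h^*:\cZ\to\cZ',\qquad\psi_i\mapsto\sum_j\pi^\sharp(\zeta_{ij})\,\theta_j^p-\theta_i .
\end{equation}
The map $h$ is a homomorphism of vector groups with differential $-1$. So it is \'etale, and it is surjective because the fibers of the bundle are connected. Its kernel $K$ is affine and \'etale over $X'$, and $h$ is a $K$-torsor. Both $h$ and $K$ depend only on $F$ modulo $p^2$.
\end{parag}

\begin{lemma}\label{lemsplit}
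\begin{enumerate}
\item If $\E'$ is killed by $p$, then $\cZ$ acts on $\Phi_F(\E')$ through $h^*$ and the action of $\cZ'$ on $\E'$.
\item The resulting map $\cZ'\otimes_{\cZ}\D_1\to\sEnd_{\D'_1}(\cP_1)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\nabla_i=\partial_i+f_i$ with $f_i=\sum_j\zeta_{ij}\theta_j$. Jacobson's formula gives $\nabla_i^p=\partial_i^p+f_i^p+\partial_i^{p-1}(f_i)$. By \eqref{eqzeta}, $\zeta_{ij}=\delta_{ij}+\partial_ib_j$ modulo $p$. Since $\partial_i^p=\partial_i$, we get $\partial_i^{p-1}(f_i)=f_i-\theta_i$. Hence $\psi_i=f_i^p-\theta_i$, which is \eqref{eqh}.

(2) Both sides are free of rank $p^{2d}$ over the commutative ring $\D'_1$. For the left side, a basis is given by the $e^I\nabla^J$ with $I,J\in\{0,\dots,p-1\}^d$. So it suffices to prove surjectivity. The image contains $\A_1$, $\cZ'$ and the $\nabla_i$, hence the operators $\partial_i=\nabla_i-f_i$. Polynomials in the $\partial_i$ give the projectors onto the summands $e^I\D'_1$. Multiplying them by the units $e^J(e^I)^{-1}$ gives all matrix units.
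\end{proof}

\subsection{Modulo $p^n$}

\begin{parag}
Let $\cP_n^\vee=\sHom_{\D'_n}(\cP_n,\D'_n)$, which is a $(\D'_n,\D_n)$-bimodule. As $\cP_n$ is finite free over $\D'_n$, we have $\Phi_F=\sHom_{\D'_n}(\cP_n^\vee,-)$. So $\Phi_F$ has the left adjoint
$$L(\E)=\cP_n^\vee\otimes_{\D_n}\E .$$
\end{parag}

\begin{proposition}\label{propL}
The functor $L$ is exact and preserves quasi-coherence. If $\E$ is killed by $p$, the unit $\E\to\Phi_FL(\E)$ induces an isomorphism
\begin{equation}\label{eqL}
\cZ'\otimes_{\cZ}\E\isom\Phi_FL(\E).
\end{equation}
\end{proposition}

\begin{proof}
Put $\widetilde\D_n=\sEnd_{\D'_n}(\cP_n)$, so that $\Phi_FL(\E)=\widetilde\D_n\otimes_{\D_n}\E$. Then \eqref{eqL} follows from \ref{lemsplit}, which also shows that $\widetilde\D_1$ is flat over $\D_1$. Both $\D_n$ and $\widetilde\D_n$ are flat over $\Z/p^n$. So, on stalks and for $\E$ killed by $p$,
$$\Tor_1^{\D_n}(\widetilde\D_n,\E)=\Tor_1^{\D_1}(\widetilde\D_1,\E)=0 .$$
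The filtration by the $p^i\E$ extends this vanishing to all $\E$. Thus $\Phi_FL$ is exact, and so is $L$. If $\E$ is quasi-coherent, then by \eqref{eqL} the module $\Phi_FL(\E)$ is an iterated extension of quasi-coherent modules. Hence it is quasi-coherent, and so is $L(\E)$.
\end{proof}

\begin{parag}
Let $\fa\subset\cZ$ be a quasi-coherent ideal. We say that a $\D_n$-module $\E$ is \emph{$\fa$-nilpotent} if the liftings to $\D_n$ of the local sections of $\fa$ act locally nilpotently. This property is stable under submodules, quotients and extensions, so it can be tested on the $p^i\E/p^{i+1}\E$. We use the same terminology for $\D'_n$-modules and ideals of $\cZ'$. Quasi-nilpotence is the case of the ideals $(\psi_1,\dots,\psi_d)$ and $(\theta_1,\dots,\theta_d)$.
\end{parag}

\begin{theorem}\label{thmsupport}
Let $\fa\subset\cZ$ and $\fb\subset\cZ'$ be quasi-coherent ideals such that $h^*$ induces an isomorphism $\cZ/\fa\isom\cZ'/\fb$. Then $\Phi_F$ is an equivalence from $\fb$-nilpotent $\D'_n$-modules to $\fa$-nilpotent $\D_n$-modules.
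\end{theorem}

\begin{proof}
The assertion is local. The \'etale $\cZ/\fa$-algebra $\cZ'/\fa\cZ'$ has $\cZ'/\fb$ as a direct factor. So we may choose $\delta\in\cZ'$, idempotent modulo $\fa\cZ'$, such that $\fb=\fa\cZ'+(1-\delta)$. If an element is central modulo $p^r$ with $r\ge1$, its $p$th power is central modulo $p^{r+1}$. Hence the $p^{n-1}$th power $w$ of a lifting of $\delta$ is central in $\D'_n$.

By \ref{lemsplit}(1), $\Phi_F(\E')$ is $\fa$-nilpotent if and only if $\E'$ is $\fa\cZ'$-nilpotent. On such a module $w(1-w)$ is locally nilpotent. So there is a functorial decomposition $\E'=\E'^+\oplus\E'^-$, with $1-w$ locally nilpotent on $\E'^+$ and $w$ locally nilpotent on $\E'^-$. The module $\E'^+$ is $\fb$-nilpotent, and $\E'^-$ has no nonzero map to a $\fb$-nilpotent module.

If $\E$ is $\fa$-nilpotent, so is $\Phi_FL(\E)$, by \ref{propL}. Therefore $\E\mapsto L(\E)^+$ is an exact left adjoint of the functor in the statement. We show that the unit $\E\to\Phi_F(L(\E)^+)$ is an isomorphism. Both functors are exact and commute with filtered colimits, so we may assume that $\E$ is killed by $p$ and by $\fa^N$. By \eqref{eqL}, the unit is then
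$$\E\to(\cZ'/\fa^N\cZ')^+\otimes_{\cZ}\E .$$
The algebra $(\cZ'/\fa^N\cZ')^+$ is \'etale over $\cZ/\fa^N$ and reduces to $\cZ/\fa$ modulo $\fa$. So it equals $\cZ/\fa^N$, and the unit is an isomorphism. As $\Phi_F$ is conservative, the triangle identity shows that the counit is an isomorphism too.
\end{proof}

\begin{corollary}\label{corqn}
For a lifting of $F_1$ modulo $p^2$ and any $n\ge1$, the functor $\Phi$ of \ref{globalPhi} is an equivalence $\pMIC^{\qn}(\B_n)\isom\MIC^{\qn}(\A_n)$.
\end{corollary}

\begin{proof}
It is a morphism of stacks, and locally it is an equivalence by \ref{thmsupport}.
\end{proof}

\begin{corollary}\label{corcoh}
Let $\E$ be an object of $\MIC(\A_n)$ with $\E_0$ coherent, and let $F$ be a local lifting. Then $\E$ is \'etale locally of the form $\Phi_F(\E')$.
\end{corollary}

\begin{proof}
Let $\fa\subset\cZ$ be the annihilator of $\E_0/p$. Then $\E$ is $\fa$-nilpotent and $\cZ/\fa$ is finite over $\Ox_{X'}$. Over a strict henselization of $X'$, the ring $\cZ/\fa$ is a finite product of strictly henselian local rings. So the \'etale surjection $h$ has a section over it. This section extends to an \'etale neighborhood, and its ideal $\fb$ satisfies the hypothesis of \ref{thmsupport}.
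\end{proof}

\section{Cartier transform without nilpotence}

In this section we fix a lifting of $F_1$ modulo $p^2$, or modulo $8$ if $p=2$. All local liftings extend it.

\subsection{The algebra $\cC_n$}

\begin{parag}
Let $\eta$ be a local section of $\omega'^1_n$ with $p\,d\eta=0$. Denote by $\B_\eta$ the module $\B_n$ with the integrable $p$-connection such that $\theta(1)=1\otimes\eta$. Let $\cN_n$ be the sheaf of pairs $\nu=(\sigma,\eta)$, where $\eta$ is such a form and $\sigma$ is a horizontal homogeneous basis of the $\A_n$-module $\Phi(\B_\eta)$. Since $\Phi$ is monoidal, $\cN_n$ is a sheaf of abelian groups. Put $\deg\nu=-\deg\sigma$. For $m'\in\M^{\gp}_{\fX'_n}$, the section $e'_{-m'}$ is a horizontal basis of $\B_{p\dlog m'}$. Applying $\Phi$ gives a homomorphism $\M^{\gp}_{\fX'_n}\to\cN_n$.

Given a local lifting $F$, we write $\sigma=e_{-m}\otimes1$. Then
$$
\cN_n=\{(m,\eta)\in\M^{\gp}_{\fX_n}\times\omega'^1_n:\ \dlog m=\zeta(\eta),\ p\,d\eta=0\},
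$$
the degree of $(m,\eta)$ is $\overline m$, and $m'$ maps to $(F^\flat m',p\dlog m')$.
\end{parag}

\begin{proposition}\label{propK}
For every $n\ge1$, the map $(m,\eta)\mapsto\eta\bmod p$ identifies the cokernel of $\M^{\gp}_{\fX'_n}\to\cN_n$ with the sheaf of sections of $K$.
\end{proposition}

\begin{proof}
We work locally. Suppose first that $n=1$. By \ref{lemsplit}(1), the $p$-curvature of $\Phi(\B_\eta)$ is $h(\eta)$. So it vanishes if a horizontal basis exists. Conversely, suppose that $h(\eta)=0$. The commuting operators $\nabla_i$ on the stalk $\Ox_{X,x}$ of $\Phi(\B_\eta)_0$ satisfy $\nabla_i^p=\nabla_i$. So $1=\sum_Ia_I$ with $\nabla_ia_I=I_ia_I$. Some $a_I$ is a unit, and then $a_I(e^I)^{-1}$ is a horizontal basis. This shows that $\cN_1$ maps onto $K$.

Let $(m,0)$ be in the kernel. Then $e_m$ is horizontal, so it lies in $\B_1$. At $x$, it is thus an $\Ox_{X'}$-linear combination of sections $\iota(e'_{m'})z_s$ of degree $\overline m$. One of them must generate $\A_{1,\overline m,x}$, and for this one $s=0$. Then $e_{m-F_1^\flat m'}$ is a horizontal unit of degree zero, hence a unit of $\Ox_{X'}$. So $m$ comes from $\M^{\gp}_{X'}$.

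For general $n$, the cokernel is $\cH^0$ of the cone of the morphism of complexes
$$
(F^\flat,\zeta,\wedge^2\zeta,\dots):\
\bigl[\M^{\gp}_{\fX'_n}\xrightarrow{p\dlog}\omega'^1_n\xrightarrow{pd}\omega'^2_n\to\cdots\bigr]\longrightarrow
\bigl[\M^{\gp}_{\fX_n}\xrightarrow{\dlog}\omega^1_n\xrightarrow{d}\omega^2_n\to\cdots\bigr],
$$
both starting in degree zero. For $n\ge2$, reduction modulo $p^{n-1}$ is surjective on each term. Using $f\mapsto1+p^{n-1}f$ in degree zero, the induced morphism between the kernels is
$$\wedge^\bullet\zeta:(\omega'^\bullet_1,0)\to(\omega^\bullet_1,d).$$
This is a quasi-isomorphism, namely the inverse Cartier isomorphism. Indeed, the target is the Koszul complex of the $\partial_i$ on $\bigoplus_I(\B_1e^I)_0$, only $I=0$ contributes to its cohomology, and $\zeta(\dlog m'_j)$ is cohomologous to $\dlog m_j$ by \eqref{eqzeta}. So the cohomology of the cone does not depend on $n$.
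\end{proof}

\begin{definition}
Let $\cC_n=\B_n\otimes_{\Z[\M^{\gp}_{\fX'_n}]}\Z[\cN_n]$, where $m'$ acts on $\B_n$ by $e'_{m'}$. It is an indexed algebra, with the integrable $p$-connection $\theta[\nu]=[\nu]\otimes\eta$ for $\nu=(\sigma,\eta)$. We denote by $\pMIC^{\qc}(\cC_n)$ the category of indexed $\cC_n$-modules with a compatible integrable $p$-connection whose fibers are quasi-coherent over $\Ox_{\fX'_n}$.
\end{definition}

Concretely, an object is a quasi-coherent $\D'_n$-module with $\B_n$-linear operators $[\nu]$ of degree $\deg\nu$, multiplicative in $\nu$, such that
\begin{equation}\label{eqC}
[m']=e'_{m'},\qquad\theta([\nu]x)=[\nu]\theta(x)+[\nu]x\otimes\eta .
\end{equation}

\subsection{Descent}

\begin{parag}
Let $\E'$ be an object of $\pMIC^{\qc}(\cC_n)$ and $\nu=(\sigma,\eta)$. By \eqref{eqC}, $[\nu]$ is a horizontal map $\B_\eta\otimes\E'\to\E'$. We obtain a horizontal automorphism of degree zero
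$$
\Phi(\E')\xrightarrow{\sigma\otimes-}\Phi(\B_\eta\otimes\E')\xrightarrow{\Phi([\nu])}\Phi(\E'),
$$
given locally by $a\otimes x\mapsto e_{-m}a\otimes[\nu]x$. The sections of $\M^{\gp}_{\fX'_n}$ act trivially. So, by \ref{propK}, the sheaf $K$ acts on the $\D_n$-module $\Phi(\E')$.
\end{parag}

\begin{theorem}\label{thmdescent}
The functor $\E'\mapsto\Phi(\E')^K$ is an equivalence $\pMIC^{\qc}(\cC_n)\isom\MIC^{\qc}(\A_n)$. Locally, a quasi-inverse is given by $L$.
\end{theorem}

\begin{proof}
Both sides are stacks, so we may fix coordinates and a lifting $F$.

\emph{The adjunction.} Let $\nu=(m,\eta)$ with $\eta=\sum_jy_j\dlog m'_j$. Since $p\,d\eta=0$, there is an automorphism $\tau_\nu$ of $\D'_n$ which fixes $\B_n$ and sends $\theta_j$ to $\theta_j-y_j$. The second condition in \eqref{eqC} says that $[\nu]$ is $\tau_\nu$-semilinear. Define
$$\rho_\nu:\cP_n\to\cP_n,\qquad a\otimes D\mapsto e_{-m}a\otimes\tau_\nu(D).$$
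This map is $\tau_\nu$-semilinear on the right. It commutes with $\D_n$ because $\dlog m=\zeta(\eta)$. For $\phi\in\cP_n^\vee$, put $[\nu]\phi=\tau_\nu\circ\phi\circ\rho_\nu^{-1}$. These operators are multiplicative in $\nu$ and $\tau_\nu$-semilinear, and they commute with the right action of $\D_n$. If $\nu$ comes from $m'$, then $\tau_\nu$ is conjugation by $e'_{m'}$ and $\rho_\nu$ is right multiplication by $e'_{-m'}$, so that $[\nu]\phi=e'_{m'}\phi$.

Thus $\cP_n^\vee$, and with it every $L(\E)$, is a $\cC_n$-module with $p$-connection. Under the identification $\Phi(\E')=\sHom_{\D'_n}(\cP_n^\vee,\E')$, the action of $\nu$ is conjugation by $[\nu]$. Hence $\Phi(\E')^K$ is the sheaf of $\cC_n$-linear horizontal maps $\cP_n^\vee\to\E'$, and $L$ is left adjoint to $\Phi(-)^K$.

\emph{Cochains.} Let $M$ be a quasi-coherent $\Ox_{\fX'_n}$-module with a linear action of the sheaf $K$. Let $C^\bullet(M)$ be its standard cochain complex, where $C^q(M)$ is the sheaf of maps $K^q\to M$. Since $K^q$ is affine and \'etale over $X'$, the module $C^q(M)$ is quasi-coherent and depends exactly on $M$. In particular $M^K=\cH^0(C^\bullet(M))$ is quasi-coherent. We apply this to each fiber of an indexed module. Together with \ref{propL}, it shows that both adjoint functors preserve quasi-coherence.

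\emph{Objects killed by $p$.} Suppose that $p\E'=0$. Then $M=\Phi(\E')$ is a $\cZ'$-module, and a section $(y_j)$ of $K$ acts on it semilinearly with respect to $\theta_j\mapsto\theta_j-y_j$. As $K$ is \'etale over $X'$, an action of the \'etale sheaf $K$ is the same as an action of the group scheme: evaluate on the tautological section over $K$. So each fiber of $M$ is a $K$-equivariant quasi-coherent module on the source of the $K$-torsor $h$. Faithfully flat descent along $h$ gives
\begin{equation}\label{eqdesc}
\cZ'\otimes_{\cZ}M^K\isom M,\qquad\cH^q(C^\bullet(M))=0\quad(q>0).
\end{equation}
By \eqref{eqL}, the first map is the image under $\Phi$ of the counit $L(M^K)\to\E'$. So the counit is an isomorphism. If $p\E=0$, the unit is $\E\to(\cZ'\otimes_{\cZ}\E)^K$, with $K$ acting through $\cZ'$. It is an isomorphism, again by descent.

\emph{The general case.} Every object is filtered by its submodules $p^i\E'$. So the vanishing in \eqref{eqdesc} holds for all objects, and $\Phi(-)^K$ is exact. The functor $L$ is exact by \ref{propL}. By the five lemma, the unit and the counit are isomorphisms on all objects.
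\end{proof}

\section{Necessity of the lifting of Frobenius}

\subsection{The obstruction class}

No lifting of $F_1$ is given in this section. Multiplication by a local section $b$ of $\B_n$ is a homogeneous endomorphism of an object of $\pMIC(\B_n)$ in two cases: when $b$ is a constant, and when the object is killed by $p$. In both cases $\iota(b)$ is defined without any choice (\ref{defB}).

\begin{definition}\label{deftransform}
A \emph{Cartier transform modulo $p^n$} is an additive equivalence of stacks
$$\Psi:\pMIC^{\qn}(\B_n)\to\MIC^{\qn}(\A_n),$$
defined on homogeneous morphisms of all degrees and preserving degrees, which in these two cases sends multiplication by $b$ to multiplication by $\iota(b)$.
\end{definition}

The functor $\Phi$ of \ref{corqn} is a Cartier transform.

\begin{parag}\label{testobj}
We construct a test object. Let $\J'\subset\D'_n$ be the kernel of the augmentation $\D'_n\to\B_1$. In coordinates it is generated by $p$ and the $\theta_i$, and
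$$\J'^N=\bigoplus_Ip^{\max(N-|I|,0)}\B_n\theta^I .$$
Let $\I$ be the indexed sheaf of maps $\phi:\D'_n\to\B_n$ which are linear for left multiplication by $\B_n$ and vanish locally on a power of $\J'$. It is a quasi-nilpotent $\D'_n$-module for the action $(D\phi)(D_1)=\phi(D_1D)$. It is defined on all of $X$, and has the following properties.
\begin{enumerate}
\item[(a)] It is flat over $\Z/p^n$, since $\phi\mapsto(\phi(\theta^I))_I$ identifies it locally with $\bigoplus_{I\in\mathbb N^d}\B_n$.
\item[(b)] The rule $(r(b)\phi)(D)=b\,\phi(D)$ defines a ring homomorphism $r:\B_n\to\sEnd_{\D'_n}(\I)$. If $b$ is a constant, then $r(b)$ is multiplication by $b$, because $b$ is central. On $\I/p$ this holds for every $b$, because $\D'_1$ is commutative.
\item[(c)] The kernel of $\theta$ on $\I/p$ is $\B_1$. An endomorphism of $\I/p$ of degree zero acts on this kernel by a section of $\Ox_{X'}$. This defines a homomorphism of $\Ox_{X'}$-algebras $\chi:\sEnd_{\D'_n}(\I/p)_0\to\Ox_{X'}$.
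\end{enumerate}
\end{parag}

\begin{theorem}\label{thmobs}
Suppose that a Cartier transform modulo $p^n$ exists, with $n\ge3$, or with $n\ge2$ and $d=1$. Then the class $o$ of \ref{liftings} satisfies
$$\pi^*o=0\quad\text{in }H^1(X',\pi^*F_1^*\T').$$
\end{theorem}

\begin{proof}
Let $\Psi$ be the transform and $\cH=\Psi(\I)$. Since $\Psi$ is additive and exact, $\cH$ is flat over $\Z/p^n$ and $\cH/p=\Psi(\I/p)$. We again write $r(b)$ for the endomorphism $\Psi(r(b))$ of $\cH$. It is $\A_n$-linear and horizontal. Through $\Psi$, we regard $\chi$ as a homomorphism of $\Ox_{X'}$-algebras $\sEnd_{\D_n}(\cH/p)_0\to\Ox_{X'}$.

Let $F$ be a local lifting. By \ref{testobj}(b) and \ref{deftransform}, $r(b)-\iota_F(b)$ vanishes on $\cH/p$. By flatness,
$$r(b)-\iota_F(b)=p\,t_F(b)$$
for a unique $\A_n$-linear endomorphism $t_F(b)$ of $\cH/p^{n-1}$. From now on we view $t_F(b)$ as an endomorphism of $\cH/p$. Since $r$ and $\iota_F$ are ring homomorphisms which agree on constants, $t_F$ is a derivation which kills the constants. By \ref{lemder}, it comes from an $\Ox_{X'}$-linear map
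$$t_F:\omega'^1_1\to\sEnd_{\A_1}(\cH/p)_0 .$$

\emph{The operators $t_F(\eta)$ commute with one another.} If $d=1$, they are locally $\Ox_{X'}$-multiples of a single operator. If $n\ge3$, note that the operators $r(b)-\iota_F(b)$ on $\cH$ commute with one another. Their commutators are $p^2[t_F(b),t_F(b')]$, and multiplication by $p^2$ embeds $\cH/p^{n-2}$ in $\cH$. So the $t_F(b)$ commute on $\cH/p$, and hence so do the $t_F(\eta)$.

\emph{The operators $t_F(\eta)^p$ are horizontal.} In coordinates,
$$[\nabla_i,\,r(b)-\iota_F(b)]=-\partial_i\iota_F(b)=-p\sum_j\zeta_{ij}\,\iota_F(\partial'_jb).$$
Hence $[\nabla_i,t_F(\eta)]$ is multiplication by the section $-\langle\partial_i,\zeta_F(\eta)\rangle$ of $\Ox_X$. It commutes with $t_F(\eta)$, so $[\nabla_i,t_F(\eta)^p]=0$.

We may therefore put
$$c_F(\eta)=\chi\bigl(t_F(\eta)^p\bigr)\in\Ox_{X'} .$$
Since the $t_F(\eta)$ commute, $c_F$ is additive. Moreover $c_F(f\eta)=f^pc_F(\eta)$ for $f\in\Ox_{X'}$. So $c_F$ is a local section of $F_{X'}^*\T'=\pi^*F_1^*\T'$.

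Let $G$ be another local lifting. Modulo $p^2$, it differs from $F$ by a section $a$ of $F_1^*\T'$, which we view as a map $\omega'^1_1\to\Ox_X$. This means that $\iota_G(b)\equiv\iota_F(b)+p\,a(db)$ modulo $p^2$. Thus $t_G(\eta)=t_F(\eta)-a(\eta)$, and $t_G(\eta)^p=t_F(\eta)^p-a(\eta)^p$. As $a(\eta)^p=F_1^\sharp\pi^\sharp(a(\eta))$, we find
$$c_G=c_F-\pi^*a .$$
So the image under $\pi^*$ of a cocycle representing $o$ is a coboundary.
\end{proof}

\begin{corollary}\label{coriff}
Suppose that $\Ox_X\to\pi_*\Ox_{X'}$ has an $\Ox_X$-linear retraction. Let $n\ge3$, or let $n\ge2$ and $d=1$. Then a Cartier transform modulo $p^n$ exists if and only if $F_1$ lifts to $\fX_2\to\fX'_2$. In that case one exists modulo every power of $p$.
\end{corollary}

\begin{proof}
By the projection formula, the retraction makes $\pi^*$ injective on $H^1(X,F_1^*\T')$. Apply \ref{thmobs} and \ref{corqn}.
\end{proof}

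\begin{remark}\label{rembase}
The hypothesis of \ref{coriff} holds if $\fS=\Spf W$ with the trivial logarithmic structure, since $\pi$ is then an isomorphism. It also holds if $X\to S$ is saturated and the scheme $S$ is Frobenius split, since the scheme $X'$ is then the ordinary base change. This covers semistable schemes over a log point.

The hypothesis cannot be omitted. Take $\fS=\Spf W[\varepsilon]/(\varepsilon^2)$ and trivial logarithmic structures. Let $E$ be the canonical lifting of an ordinary elliptic curve, $E\to E'$ its lifted relative Frobenius, and $\xi$ a generator of $H^1(E',T_{E'})$. Let $\fX=E\times\fS$, and let $\fX'$ be the first order deformation of $E'$ with class $p\xi$. Then $o=\pm\varepsilon F_1^*\xi$, which is nonzero by ordinarity. However, local trivializations of $\fX'$ give local liftings which agree modulo $p\varepsilon$. The proof of \ref{proptaylor} applies to them, with $\lambda_1\in\varepsilon\Ox_{\fX}$ and $\lambda_1^2=0$. So the functors $\Phi_F$ glue to a Cartier transform for every $n$.
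\end{remark}

\subsection{Modulo $p$ and $p^2$}

In this subsection $k$ is algebraically closed, $\fS=\Spf W$, and the logarithmic structures are trivial. So $\A_n=\Ox_{\fX_n}$ and $\B_n=\Ox_{\fX'_n}$.

\begin{parag}\label{splitting}
Let $n\in\{1,2\}$. Let $\J\subset\D_n$ be the two-sided ideal generated by $p$ and the $\psi_i$. By \ref{lemsplit}, $\D_n/\J=\sEnd_{\Ox_{X'}}(\Ox_X)$. The $\psi_i$ commute with one another and are central modulo $p$, and the $\nabla^J\psi^I$ with $J\in\{0,\dots,p-1\}^d$ form a basis of $\D_n$ over $\Ox_{\fX_n}$. Hence
$$\J^N=\sum_{|I|=N}\D_n\psi^I+\sum_{|I|=N-1}p\,\D_n\psi^I .$$
Inserting the ideals $p\J^{N-1}+\J^{N+1}$ refines the $\J$-adic filtration to a filtration whose nonzero graded pieces are bimodules of the form $\Sym^j\T'\otimes_{\Ox_{X'}}\D_n/\J$.

A \emph{splitting system} is a sequence of locally finite projective $\D_n/\J^N$-modules $\mathcal Q_N$, $N\ge1$, with identifications $\mathcal Q_{N+1}/\J^N\mathcal Q_{N+1}=\mathcal Q_N$ and $\mathcal Q_1=\Ox_X$. At each step of the refined filtration, the liftings of a locally finite projective module form a gerbe banded by some $\Sym^j\T'$. So a splitting system exists if $H^2(X',\Sym^j\T')=0$ for all $j\ge0$. It is unique up to isomorphism if $H^1(X',\Sym^j\T')=0$ for all $j\ge0$.

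Consider an affine open with a lifting $F$. On quasi-nilpotent objects, the equivalence $\Phi_F$ matches those killed by $\J'$ with those killed by $\J$, by \eqref{eqh}. Hence it matches those killed by $\J'^N$ with those killed by $\J^N$. The modules $\Phi_F(\D'_n/\J'^N)$ are therefore finitely generated and locally projective over $\D_n/\J^N$. They form a splitting system, which is the only one on this open up to isomorphism.

Given a splitting system on $X$, put
$$\Lambda=\varprojlim_N\sEnd_{\D_n}(\mathcal Q_N)^{\mathrm{op}},\qquad\widehat\D'=\varprojlim_N\D'_n/\J'^N,\qquad\widehat\cZ'=\widehat\D'/p=\prod_{j\ge0}\Sym^j\T' .$$
By the local description, $\Lambda$ is locally isomorphic to $\widehat\D'$, and tensoring with the $\mathcal Q_N$ is an equivalence from discrete $\Lambda$-modules to $\MIC^{\qn}(\A_n)$. The action of $\cZ$ on the $\mathcal Q_N/p$ identifies $\Lambda/p$ with the completion of $\cZ$, because locally this action is given by $h^*$. So there is a canonical isomorphism of $\Ox_{X'}$-algebras
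$$\beta:\widehat\cZ'\isom\Lambda/p,\qquad\theta_i\mapsto-\psi_i .$$
Any isomorphism of $W$-algebras $\widehat\D'\isom\Lambda$ lifting $\beta$ then gives a Cartier transform modulo $p^n$.
\end{parag}

\begin{theorem}\label{thmcurve}
Let $X$ be a proper curve of genus at least $2$. A Cartier transform modulo $p$ exists. For $n\ge2$, there is no $W$-linear equivalence of stacks between $\pMIC^{\qn}(\B_n)$ and $\MIC^{\qn}(\A_n)$.
\end{theorem}

\begin{proof}
The first assertion is well known. It follows from \ref{splitting} with $n=1$, since $H^2$ vanishes on a curve.

Let $\Psi$ be a $W$-linear equivalence, with $n\ge2$. We show that it is a Cartier transform. The sheaf of endomorphisms of the identity functor of $\pMIC^{\qn}(\B_1)$ is $\widehat\cZ'$, since the modules $\D'_1/\J'^N$ generate this stack locally. Transporting the action of $\Ox_{X'}$ on $\MIC^{\qn}(\A_1)$ through $\Psi$ gives a morphism of sheaves of $k$-algebras
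$$u=(u_j):\Ox_{X'}\to\prod_{j\ge0}\Sym^j\T' .$$
If $f-c$ is invertible at a closed point, with $c\in k$, then so is $u_0(f)-c$. So $u_0(f)$ and $f$ take the same values, and $u_0$ is the identity. If $j\ge1$ were minimal with $u_j\ne0$, then $u_j$ would be a derivation, that is, a nonzero global section of $\T'^{\otimes(j+1)}$. There is none. So $\Psi$ is $\Ox_{X'}$-linear on objects killed by $p$.

By \ref{coriff}, $F_1$ lifts modulo $p^2$. The map $\zeta:F_1^*\omega'^1_1\to\omega^1_1$ is then defined globally, and it is nonzero by \eqref{eqzeta}. This is impossible, since its source has larger degree than its target.
\end{proof}

For $j\ge0$, let $\V_j$ be the sheaf of $k$-derivations of degree $j$ of the graded algebra $\Sym\T'$. It sits in an exact sequence
\begin{equation}\label{eqV}
0\to\T'^\vee\otimes\Sym^{j+1}\T'\to\V_j\to\T'\otimes\Sym^j\T'\to0 .
\end{equation}

\begin{lemma}\label{lemgrass}
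Let $X'=\mathrm{Gr}(2,4)$ and $\mathbf G=\mathrm{GL}_4$. If $p$ is large enough, then for all $j\ge0$,
$$H^i(X',\Sym^j\T')=0\quad(i>0),\qquad H^1(X',\V_j)^{\mathbf G}=0 .$$
\end{lemma}

\begin{proof}
We start in characteristic zero and use Bott's theorems \cite{Bott}. The bundle $\Sym^j\T'$ is a sum of irreducible globally generated homogeneous bundles, so it has no higher cohomology. Let $\mathbf L$ be a Levi subgroup of the stabilizer of a point, $\mathfrak u$ the Lie algebra of the unipotent radical of this stabilizer, and $V$ the fiber of $\V_j$. Then $H^1(X',\V_j)^{\mathbf G}=H^1(\mathfrak u,V)^{\mathbf L}$ is a subquotient of $(\mathfrak u^\vee\otimes V)^{\mathbf L}$. A central cocharacter of $\mathbf L$ acts with weight $1$ on the tangent space $\mathfrak u^\vee$. By \eqref{eqV}, its weights on $\mathfrak u^\vee\otimes V$ are $j+1$ and $j+2$. So there are no invariants.

All these sheaves are defined over $\Z$. Put $R=\Sym\mathfrak{gl}_4$. Since $\Sym\T'$ is a quotient of $\Ox\otimes R$, the graded $R$-modules $\bigoplus_jH^i(\Sym^j\T')$ and $\bigoplus_jH^i(\V_j)$ are finitely generated. By generic flatness, they all become flat over the base after inverting one integer, and then they commute with base change. This proves the first assertion.

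Let $M=\bigoplus_jH^1(\V_j)$ over this localization of $\Z$. Choose a graded $\mathbf G$-equivariant resolution of $M$ by modules $R\otimes U_i$, where $U_i$ is a finite sum of graded pieces generating the $i$th syzygy. It remains exact over $k$. By Hilbert's theorem, the sixteenth syzygy is free over $R_k$. Filtering it by the degrees of its generators gives quotients $R_k\otimes U$, with $U$ a subquotient of $U_{16,k}$.

We use the following facts on good filtrations (\cite{Jan} II 4.16--4.22 and 5.6). The module $R_k$ has a good filtration. Good filtrations are preserved by tensor products, extensions, direct summands and cokernels of injections. A module whose weights lie in a fixed finite set has a good filtration once $p$ is large. Finally, for a finite-dimensional module with a good filtration, the dimension of the invariants is the coefficient of the trivial character in the expansion of its character in Weyl characters.

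The weights of $U_0,\dots,U_{16}$ do not depend on $p$. So for large $p$, every graded piece of $M_k$ has a good filtration. Its character is the same as in characteristic zero, so it has no invariants.
\end{proof}

\begin{theorem}\label{thmgrass}
Let $\fX$ be the formal Grassmannian $\mathrm{Gr}(2,4)$ over $W$, and $\fX'$ its base change by the Frobenius of $W$. If $p$ is large enough, a Cartier transform modulo $p^2$ exists. For $n\ge3$, there is no Cartier transform modulo $p^n$.
\end{theorem}

\begin{proof}
The variety $X$ is a smooth quadric of dimension $4$, so its Frobenius does not lift modulo $p^2$ (\cite{BTLM} \S4). The last assertion follows from \ref{coriff}.

Let $n=2$. By \ref{lemgrass} and \ref{splitting}, there is a splitting system, unique up to isomorphism. We must lift $\beta$.

The $\D_2$-module $\Ox_{\fX_2}$ is killed by $\J^2$. The liftings of $\mathcal Q_2\to\Ox_X$ to a horizontal map $\mathcal Q_2\to\Ox_{\fX_2}$ form a torsor under $\Ox_{X'}$. So a global lifting exists, and it is unique up to a scalar. Let $\mathfrak l\subset\Lambda$ be the left ideal of endomorphisms whose composite with it vanishes. Let $\mathfrak l'=\sum_i\widehat\D'\theta_i$ be the annihilator of $1\in\Ox_{\fX'_2}$. Consider the sheaf $\mathcal L$ of isomorphisms of $W$-algebras $\widehat\D'\isom\Lambda$ which lift $\beta$ and carry $\mathfrak l'$ to $\mathfrak l$.

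The sheaf $\mathcal L$ has sections Zariski locally. Indeed, on an affine open take invertible coordinates $x_i$ and the lifting $F(x'_i)=x_i^p$. Identify the splitting system with $(\Phi_F(\D'_2/\J'^N))_N$. After modifying this identification by an element of $1+p\Ox_{\fX'_2}$, we have $(\Lambda,\mathfrak l)=(\widehat\D',\mathfrak l')$. Here $\zeta_{ij}=\delta_{ij}$, so $\beta(\theta_i)=\theta_i-\theta_i^p$ by \eqref{eqh}. For $f\in\Ox_{\fX'_2}$ we have
$$[\theta_i^p,f]=\sum_{l\ge1}\binom pl p^l\,\partial_i'^{\,l}(f)\,\theta_i^{p-l}=0,$$
so $\theta_i^p$ is central. Hence $\theta_i\mapsto\theta_i-\theta_i^p$ defines an automorphism of $\widehat\D'$ which fixes $\Ox_{\fX'_2}$ and preserves $\mathfrak l'$. It is a section of $\mathcal L$.

Two sections of $\mathcal L$ differ by an automorphism $\mathrm{id}+pv$ of $\widehat\D'$, where $v$ is a $k$-derivation of $\widehat\cZ'$ preserving the ideal $(\theta_1,\dots,\theta_d)$. So $\mathcal L$ is a torsor under $\prod_{j\ge0}\V_j$. Computing with a finite affine cover, we get its class
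$$\gamma\in\prod_{j\ge0}H^1(X',\V_j).$$

An element of $\mathbf G(W)$ acts on $\fX$, and its Frobenius conjugate acts on $\fX'$. The triple $(\Lambda,\mathfrak l,\beta)$ is unique up to isomorphism. So $\gamma$ is fixed by the induced automorphism of $X'$. Every element of $\mathbf G(k)$ arises in this way, and $k$ is algebraically closed. Hence $\gamma$ is $\mathbf G$-invariant, and $\gamma=0$ by \ref{lemgrass}. Thus $\mathcal L$ has a global section, which gives a Cartier transform modulo $p^2$ by \ref{splitting}.
\end{proof}

\end{document}
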